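# Uniform asymptotics of fully parked trees in all phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_{n,p}$ be the total weight of fully parked plane trees with $n$ vertices and $p$ outgoing cars. L. Chen found its asymptotics in the generic and dilute phases, for aperiodic weights of infinite support with a $\Delta$-analytic generating function, and left the dense phase open. We remove these hypotheses. The generic phase needs no assumption, and in the dilute phase a domain of attraction condition is necessary and sufficient. We also solve the dense phase for regularly varying weights. In fact, for every non-generic weight sequence that is regularly varying after normalization, we obtain an equivalent of $F_{n,p}$ as $n+p\to\infty$ in an arbitrary way. The proofs rest on a formula with positive terms that expresses $F_{n,p}$ through random walks.

## 1 Introduction

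This paper extends the main theorem of Chen [5] on the asymptotic enumeration of fully parked trees. We first state the results in terms of labeled trees. The parking process and earlier work are discussed in Section 1.3.

### 1.1 Definitions and main results

A *fully parked tree* is a finite rooted plane tree with labels $l_v\in\mathbb N=\{0,1,\dots\}$ such that the sum of $l_v-1$ over any vertex and its descendants is nonnegative. The sum over the whole tree is the *flux*. Given nonnegative numbers $(b_l)$, the tree has weight $\prod_v b_{l_v}$. Let $F_{n,p}$ be the total weight of the trees with $n$ vertices and flux $p$, and write
$$F(x,y)=\sum_{n,p}F_{n,p}x^ny^p=\sum_pF_p(x)y^p.$$
Coefficients of other series are denoted in the same way.

As in [5], we assume that $b_0>0$, that $b_l>0$ for some $l\ge2$, and that $B(y)=\sum b_ly^l$ has radius of convergence $\rho>0$. Let $d=\gcd\{l:b_l>0\}$. Then $F_{n,p}=0$ unless $d\mid n+p$.

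**Phases and normalization.** Put $A(y)=yB(y)$ and $\hat x=A/(A')^2$, and let $Y=Y(x)$ be the inverse series of $\hat x$. The weights are *generic* if $\hat x'$ vanishes in $(0,\rho)$, and then $Y_c$ denotes its first zero. Otherwise $Y_c=\rho$, and the weights are *dilute* if $\hat x'(\rho)=0$ and *dense* if $\hat x'(\rho)>0$. Let $x_c=\hat x(Y_c)$.

Replacing $b_l$ by $x_cY_c^{l-1}b_l$ multiplies $F_{n,p}$ by $x_c^nY_c^p$. We therefore **assume that $x_c=Y_c=1$**, and set
$$\sigma=A'(1)\in(\tfrac12,1),\qquad\kappa=2A''(1)\le1 .$$
The dense phase is the case $\kappa<1$. Define the series
$$R(Y,y)=4\sum_{i,j\ge0}(i+1)b_{i+j+1}Y^iy^j,\qquad K(x,y)=xR(Y(x),y),\qquad q=1-K,\qquad U=q^{-1/2},$$
and the sequences
$$a_n=\frac1{1-Y(1-\frac1n)},\quad q_p=q(1,1-\tfrac1p),\quad H_p=\sum_{j\le p}U_j(1),\quad h_p=\frac{H_p+(2\sigma-1)H_{p+1}}2 .$$
For $\alpha\in[2,3]$ we write $\theta=1/(\alpha-1)$. Non-integer indices are rounded down.

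**Theorem 1 (Generic and dilute phases).** *Let $\kappa=1$ and $\alpha\in(2,3]$. The following are equivalent.*

* *(a) $V(r)=\sum_{l\le r}l^3b_l$ varies regularly with index $3-\alpha$.*
* *(b) $F_p(1)$ varies regularly with index $-1-\alpha/2$.*
* *(c) $F_{dn,0}$ varies regularly with index $-2-\theta$.*

*In this case $a_n$ and $q_p$ vary regularly with indices $\theta$ and $2-\alpha$, and*
$$F_p(1)\sim\frac{\sqrt{q_p}}{2\Gamma(-\frac\alpha2)\,p^2},\qquad F_p'(1)\sim\frac{\sigma}{2\Gamma(\frac\alpha2-1)\,p\sqrt{q_p}},\qquad h_p\sim\frac{\sigma}{\Gamma(\frac\alpha2)\sqrt{q_p}}.\tag{1}$$
*For each $M$, as $n\to\infty$, uniformly in $0\le p\le Ma_n$ with $d\mid n+p$,*
$$F_{n,p}\sim\frac{d\,h_p}{2n^2a_n}\,\Phi_\alpha\Big(\frac p{a_n}\Big).\tag{2}$$
*The function $\Phi_\alpha$ is continuous and strictly positive on $[0,\infty)$. It is given by*
$$\Phi_\alpha(u)=\frac{2\Gamma(\frac\alpha2)}{\alpha}\sum_{s\ge\alpha}\frac{P_s\,u^{s-\alpha}}{\Gamma(s-\frac\alpha2)\Gamma(-\theta s)},\qquad P(z)=\sum_sP_sz^s=\sqrt{1-\alpha z^{\alpha-1}+(\alpha-1)z^\alpha},\tag{3}$$
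*where $s$ runs over $(\alpha-1)\mathbb N+\alpha\mathbb N$. In particular $\Phi_3(u)=e^{-u^2}/(2\sqrt\pi)$.*

Condition (a) holds with $\alpha=3$ whenever $\sum l^3b_l<\infty$, hence for every generic sequence.

Next suppose that $b_l$ varies regularly with index $-\tilde\alpha-1$. The weights are then non-generic, and $\tilde\alpha\ge2$. There are three cases:

* *condensed*: $\kappa<1$ or $\tilde\alpha=2$, and we put $\alpha=2$;
* *stable*: $\kappa=1$ and $2<\tilde\alpha<3$, and we put $\alpha=\tilde\alpha$;
* *Gaussian*: $\kappa=1$ and $\tilde\alpha\ge3$, and we put $\alpha=3$.

Theorem 1 applies to the last two cases. The first contains the dense phase.

**Theorem 2 (Condensed case).** *In the condensed case, as $n\to\infty$, uniformly in all $p\ge0$,*
$$F_{n,p}\sim\frac{a_n}{\sigma n}\;h_{\min(p,a_n)}\;b_{p+a_n}.\tag{4}$$
*Moreover $a_n$ varies regularly with index $1$, $q_p$ varies slowly, and*
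$$F_p(1)\sim\frac{p\,b_p}{\tilde\alpha\sqrt{q_p}},\qquad F_p'(1)\sim\frac{\sigma p^2b_p}{\tilde\alpha(\tilde\alpha-1)q_p^{3/2}},\qquad h_p\sim\frac\sigma{\sqrt{q_p}}.\tag{5}$$

**Theorem 3 (Large flux).** *Let $\lambda_n=[x^n]\,xU(x,1)/(1-Y(x))$. Suppose that $p/a_n\to\infty$, where $n\ge1$ may stay bounded.*

* *(i) In the condensed and stable cases, $F_{n,p}\sim\lambda_nb_p$.*
* *(ii) In the Gaussian case, $\displaystyle F_{n,p}\sim\lambda_nb_p+\frac{h_p}{4\sqrt\pi\,n^2a_n}\,e^{-p^2/a_n^2}$.*
* *(iii) In the generic phase, (2) remains valid for $p=o(n^{2/3})$.*

*In (i) and (ii) we have $\lambda_n\sim\Gamma(\alpha\theta/2)^{-1}\sqrt{\alpha\theta a_n/(2\sigma n)}$ as $n\to\infty$.*

### 1.2 Discussion and corollaries

**The hypotheses of [5].** Theorem 1 of [5] assumes that $d=1$ and that $B$ is not a polynomial. In the dilute phase it also assumes that $B$ is $\Delta$-analytic with a power singularity of non-integer exponent $\tilde\alpha>2$. It treats fixed $p$ and $p\asymp n^\theta$, and (2) also covers the range between them.

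If $V(r)/r^{3-\alpha}$ has a finite positive limit, then $a_n\sim(\mu n)^\theta$ and $q_p\sim\frac{2\sigma\mu}\alpha p^{2-\alpha}$ for some $\mu>0$. For $d=1$, formulas (1) and (2) then give the five estimates of [5], with scaling function
$$I_\alpha(\lambda)=\frac{\alpha}{2\Gamma(\alpha/2)}\,\lambda^{-2-\theta}\,\Phi_\alpha(\lambda^{-\theta}).$$
Thus (3) is the series announced there. Our proof that (b) implies (a) preserves pure powers. So the existence of this limit is also necessary for the conclusion of [5].

**The dense phase.** When $\kappa<1$, we have $a_n/n\to(1-\kappa)/\sigma$ and $q_p\to1-\kappa$. Theorem 2 then takes the following form.

**Corollary 4.** *For regularly varying dense weights, as $n\to\infty$, uniformly in $p\ge0$,*
$$F_{n,p}\sim\frac{1-\kappa}{\sigma^2}\,h_p\,b_{p+(1-\kappa)n/\sigma},\qquad\text{and}\qquad\lim_{p\to\infty}h_p=\frac\sigma{\sqrt{1-\kappa}}.$$

In the notation of [5], the dense exponents are $(\gamma_0,\gamma_1,\beta_0,\beta_1,\theta)=(\tilde\alpha-1,\tilde\alpha-2,\tilde\alpha,-1,1)$. They satisfy the scaling relations $\beta_0=(\gamma_0-\beta_1)\theta$ and $\gamma_1=\gamma_0-1/\theta$ proposed there.

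**Range of the results.** For regularly varying weights, Theorems 1–3 cover every way in which $n+p$ can tend to infinity. Such a statement needs some regularity of the weights, since $F_{1,p}=b_{p+1}$. We do not treat dense weights without regular variation, or generic weights beyond $p=o(n^{2/3})$.

### 1.3 Motivation and background

**Parking on trees.** Let $l_v$ cars arrive at each vertex $v$, drive towards the root, and stop at the first free vertex. The tree is fully parked exactly when all vertices end up occupied, and the flux counts the cars that leave. Parking on trees goes back to Lackner and Panholzer [15]. Its phase transition on critical Galton–Watson trees was located by Curien and Hénard [9]. Fully parked trees are the occupied clusters of this process, and Chen's enumeration is an input to [3] and [7].

**Previous work on the enumeration.** Drmota, Noy and Yu [11] proved that the exponent $5/2$ is universal for positive nonlinear polynomial catalytic equations of order one. Duchi and Schaeffer [12] explained the underlying positive system bijectively. Contat and Curien [8] extended the universality to any order, for bounded degrees and car arrivals, by finding a random walk along the branches. Chen [6] proved a general multivariate transfer theorem under $\Delta$-analyticity.

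**Borrowed ideas.** Our starting point is Chen's parametrization of $F$. Separating one large jump by truncation is a classical method, see [10]. Lemma 10 adapts it along the lines of Berger [1]. Theorem 3(ii) is an analogue of the theorems of Nagaev and Rozovskii for sums of independent variables, whose local form is studied in [2]. The term "condensed" refers to similar regimes of Galton–Watson trees [13, 14].

**Outline of sections.** Section 2 derives the exact formulas, and Section 3 proves Theorem 1. Section 4 treats the condensed case for $p=O(a_n)$. Section 5 proves Theorem 3 and completes Theorem 2.

We use Karamata's theorems, the monotone density theorem and Potter's bounds [4, Chapter 1] freely. The constants $c,C>0$ may change from line to line.

## 2 A positive formula for the coefficients

In this section we express $F_{n,p}$ through the series $U$, and $U$ through random walks.

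**Proposition 5 (Positive formula).** *Let $\phi=2xA'(Y)-Y$. The series $Y,\phi,K,U$ have nonnegative coefficients, and $\phi_n=[x^n]Y/(2n-1)$. For $n\ge1$ and $p\ge0$,*
$$2(2n-1)F_{n,p}=U_{n,p}+\sum_{m=1}^n\phi_mU_{n-m,p+1}.\tag{6}$$

*Proof.* The argument is formal and does not use the normalization. Differentiating $xA'(Y)^2=A(Y)$ gives
$$Y'=\frac{A'(Y)}{1-2xA''(Y)},\qquad\phi'=A'(Y).\tag{7}$$
The first identity shows by induction that $Y$ has nonnegative coefficients. The second reads $2x\phi'=\phi+Y$, which gives $\phi_n$.

Expanding each monomial of $A$ shows that
$$R(Y,y)=4\,\frac{A(y)-A(Y)-A'(Y)(y-Y)}{(y-Y)^2}.$$
Hence $T=(Y-y)\sqrt q$ satisfies $T^2=(\phi+y)^2-4xA(y)$ and $T(x,0)=\phi$. So $\tilde F=(y-\phi+T)/(2y)$ is a power series. It vanishes at $x=0$ and satisfies $(y\tilde F+\phi)(1-\tilde F)=xB(y)$. Setting $y=0$ gives $\phi=xb_0/(1-\tilde F(x,0))$. Thus $\tilde F$ solves the root decomposition
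$$yF=\frac{xB(y)}{1-F}-\frac{xb_0}{1-F(x,0)},$$
whose solution is unique. We have recovered the parametrization of [5]:
$$2yF=y-\phi+T.\tag{8}$$
Finally, $T\,(2x\partial_xT-T)=2x\phi'(\phi+y)-(\phi+y)^2=(\phi+y)(Y-y)$. That is,
$$(2x\partial_x-1)T=(\phi+y)U.\tag{9}$$
Extracting the coefficient of $x^ny^{p+1}$ gives (6). ∎

By (7), $2\hat xA''<1$ on $(0,Y_c)$, so $Y_c$ and $A''(Y_c)$ are finite. By Pringsheim's theorem, $Y$ converges at $x_c$, with sum $Y_c$. After normalization,
$$B(1)=\sigma^2,\quad B'(1)=\sigma(1-\sigma),\quad\phi(1)=2\sigma-1,\quad\hat x'(1)=\frac{1-\kappa}\sigma,\quad K(1,1)=\kappa.$$
This justifies the claims on $\sigma$ and $\kappa$ in Section 1.1. Since $Y$ is convex, $a_n/n$ is nonincreasing and at most $1$.

**A walk in the quadrant.** We view $(K_{m,j})$ as the step law of a walk on $\mathbb N^2$ that is killed with probability $1-\kappa$ at each step. Let $c_k=4^{-k}\binom{2k}k$, so that $U=\sum c_kK^k$. Then $U_{n,p}$ is the total weight of the paths from $0$ to $(n,p)$, where a path with $k$ steps weighs $c_k$ times its probability. We use two facts.

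* *Cutting.* Since $c_k$ decreases, the weight of a path is at most the probability of an initial segment times the weight of the rest.
* *Marking.* Paths with a marked step $(m,j)$ have generating function $\frac12K_{m,j}x^my^jU^3$.

Put $r_{k,i,p}=c_k[Y^iy^p]R(Y,y)^k$. This vanishes unless $d\mid k+i+p$. We have
$$U_{n,p}=\sum_{k,i}r_{k,i,p}\,[x^{n-k}]Y^i,\qquad\sum_{k\ge k_0}\sum_i(i+1)r_{k,i,p}\le C2^pe^{-ck_0}.\tag{10}$$
The bound holds because $R(1,\frac12)<1$ and $\partial_YR(1,\frac12)<\infty$. A direct summation gives
$$\omega_j:=[y^j]\frac{q(1,y)}{1-y}=1-\kappa+2\sum_ii(i+1)b_{i+j+1}=1-\kappa+\tfrac12[y^j]\partial_YR(1,y).\tag{11}$$

Let $g(z)=1-2A''(1-z)$ for $|1-z|\le1$. It is increasing and concave on $[0,1]$. Taylor's formula and (7) give
$$1-R(1-S,1-t)=2\int_0^1(1-\tau)\,g(S+\tau(t-S))\,d\tau,\tag{12}$$
$$\hat x'(1-z)=\frac{g(z)+O(|1-\hat x(1-z)|)}{\sigma+O(|z|)}\qquad(z\to0).\tag{13}$$

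**The powers of $Y$.** Let $N$ be binomial with parameters $2n$ and $1-\sigma$. If $N\le n$, take $N$ variables with law $lb_l/B'(1)$ and $n-N$ variables with law $b_l/B(1)$, all independent given $N$. Let $D_n$ be $n$ minus their sum. If $N>n$, put $D_n=-\infty$. This event is exponentially unlikely, and it contributes zero to the expectations below.

**Lemma 6 (Lagrange inversion).** *For $n\ge1$ and $i\ge0$, we have $[x^n]Y^i=\frac in\mathbb P(D_n=i)$. For $z$ near $1$ in the closed unit disk,*
$$\mathbb E\,z^{-D_n}=\hat x(z)^{-n}+O(e^{-cn}).$$
*On the part of the disk outside any neighborhood of the $d$-th roots of unity, $\mathbb E\,z^{n-D_n}=O(e^{-cn})$.*

*Proof.* We have
$$(z/\hat x(z))^n=\sum_{k=0}^{2n}\binom{2n}kB(z)^{n-k}(zB'(z))^k.$$
The terms with $k\le n$ add up to $\mathbb E\,z^{n-D_n}$. The others do not affect the coefficient of $z^{n-i}$, so Lagrange's formula gives the first claim.

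Near $1$ we have $|B(z)|\ge B'(1)$. The terms with $k>n$ then total at most $|z|^n(4\sigma(1-\sigma))^n$ in modulus, which gives the second claim. For the third, $|B(z)|\le(1-c)B(1)$, and $n-N\ge cn$ outside an exponentially unlikely event. ∎

## 3 Proof of Theorem 1

In this section $\kappa=1$. We write $\gamma=\alpha-2$, and $\xi$ denotes a random variable with generating function $2A''$. We first assume (a), and prove the converses at the end.

**Lemma 7 (Asymptotics of $g$ and $\hat x$).** *Condition (a) holds if and only if $g$ varies regularly at $0$ with index $\gamma$. In that case $g(\epsilon z)/g(\epsilon)-z^\gamma\to0$ as $\epsilon\downarrow0$, uniformly for bounded $z$ with $|1-\epsilon z|\le1$. Moreover,*
$$1-\hat x(1-z)\sim\frac\theta\sigma\,zg(z)\quad(z\to0,\ |1-z|\le1),\qquad g(1/a_n)\sim\frac{\sigma a_n}{\theta n},\qquad q_p\sim\frac{2g(1/p)}{\alpha(\alpha-1)}.\tag{14}$$

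*Proof.* The equivalence follows from Karamata's Tauberian theorem for $g'(z)=2A'''(1-z)$ and the monotone density theorem.

Consider $\epsilon$ times the sum of $\lfloor1/g(\epsilon)\rfloor$ independent copies of $\xi$. Its Laplace transform tends to $e^{-w^\gamma}$ for $w>0$, so it converges in law. The convergence of the transforms is therefore uniform on compact subsets of $\{\Re w\ge0\}$. Taking continuous logarithms gives the claim on $g$.

In particular $|g(z)|\sim g(|z|)\ge c|z|$, while $1-\hat x(1-z)=o(z)$. So (13) gives $\hat x'(1-z)\sim g(z)/\sigma$, and integration gives the first relation in (14). The second is the case $z=1/a_n$, and the third follows from (12). ∎

Let $f$ be the stable density defined by $\int e^{wt}f(t)\,dt=e^{w^{1/\theta}}$ for $\Re w\ge0$. Its index $1/\theta$ exceeds $1$, so $f$ is strictly positive on $\mathbb R$. It is also continuous and vanishes at infinity.

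**Lemma 8 (Local limit theorem).** *Uniformly in $i\equiv n\pmod d$, we have $a_n\mathbb P(D_n=i)=d\,f(i/a_n)+o(1)$. Also $\sup_n\mathbb E\,e^{D_n/a_n}<\infty$.*

*Proof.* By (14), $\hat x(e^{-w/a_n})^{-n}\to e^{w^{1/\theta}}$ for $\Re w\ge0$. Since $\cos\frac\pi{2\theta}<0$ and $g$ increases, (14) also gives $|\hat x(e^{\mathrm i\tau/a_n})|^{-n}\le e^{-c|\tau|}$ for $1\le|\tau|\le ca_n$. Now apply Lemma 6, Fourier inversion on $|\tau|\le\pi a_n/d$, and dominated convergence. ∎

**Lemma 9 (Extraction of the flux).** *For each $v\ge0$,*
$$\sum_{k,i}r_{k,i,p}\,e^{-vi/p}=\frac{\mathcal E(v)+o(1)}{\Gamma(\frac\gamma2)\,p\sqrt{q_p}},\qquad\mathcal E(v)=-\frac{2\Gamma(\frac\gamma2)}{\alpha(\alpha-1)}\sum_{s>0}\frac{sP_s\,v^{s-\alpha+1}}{\Gamma(s-\frac\alpha2)}.$$

*Proof.* Put $y=1-t=e^{-w/p}$, $1-S=e^{-v/p}$ and $Q_p(w)=1-R(1-S,y)$. By Cauchy's formula and an integration by parts, the sum equals
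$$-\frac1{2\pi\mathrm ip}\int_{1-\mathrm i\pi p}^{1+\mathrm i\pi p}\partial_w\big(Q_p^{-1/2}\big)\,e^w\,dw.\tag{15}$$
By (12) and Lemma 7, $Q_p/q_p$ converges locally uniformly on $\Re w>0$ to
$$Q(w)=\alpha(\alpha-1)\int_0^1(1-\tau)(v+\tau(w-v))^\gamma\,d\tau,$$
which has positive real part.

To dominate the integrand, let $\chi=g(\min(|t|,1))$, and note that $|t|\asymp|w|/p$ on the contour. We have $|q(1,y)|\ge c\chi$. Near $y=1$ this follows from (12) and Lemma 7. Elsewhere it holds because $[y]K(1,y)>0$. Positivity of the coefficients gives
$$|Q_p(w)-q(1,y)|\le1-R(1-S,1)\le|Q_p(w)|,$$
so $|Q_p|\ge c\chi$ as well.

Write (12) as $Q_p=2(t-S)^{-2}\int_S^t(t-z)g(z)\,dz$. Differentiating gives $|\partial_wQ_p|\le C\chi/|w|$ when $|t|\ge2S$. The remaining values of $w$ form a bounded set. Potter's bounds now yield
$$|\partial_wQ_p^{-1/2}|\le Cq_p^{-1/2}|w|^{-1-\gamma/4}.\tag{16}$$
So we may pass to the limit in (15).

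For large $|w|$, with $z=v/w$,
$$Q(w)^{-1/2}=w^{-\gamma/2}\,\frac{1-z}{P(z)}=-\frac{2w^{-\gamma/2}}{\alpha(\alpha-1)}\,z^{-\gamma}P'(z).$$
We move the line of integration far to the right, expand, and integrate term by term with Hankel's formula. This gives the stated series. ∎

*Proof of (2) and (3).* Let $I_p$ have law proportional to $\sum_kr_{k,i,p}$. We have $\mathcal E(v)=1-2v/\gamma+o(v)$ as $v\to0$. By Lemma 9, $I_p/p$ converges in law to a variable $Z\ge0$ with Laplace transform $\mathcal E$ and mean $2/\gamma$.

By (11), and by Lemma 9 with $v=0$,
$$\sum_{k,i}i\,r_{k,i,p}=[y^p]\,\tfrac12\partial_YR(1,y)\,U(1,y)^3=H_p\sim\frac2\gamma\,p\,U_p(1).\tag{17}$$
So the means of $I_p/p$ also converge to $\mathbb EZ$. Hence the size-biased variables $I_p^*/p$ converge in law to the size-biased variable $Z^*$. Define
$$\Phi_\alpha(u)=\mathbb E f(uZ^*).$$
This function is continuous and strictly positive.

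Let $p\le Ma_n$ and $d\mid n+p$. In (10), the terms with $k>\sqrt{na_n}$ are negligible, and for the others $n-k\sim n$. Lemmas 6 and 8 give
$$U_{n,p}=\frac{dH_p}{na_n}\Big(\mathbb Ef(I_p^*/a_n)+o(1)\Big)\sim\frac{dH_p}{na_n}\,\Phi_\alpha(p/a_n).\tag{18}$$
To check uniformity in the last step, pass to a subsequence on which $p/a_n$ converges and $p$ is either constant or tends to infinity.

Insert (18) into (6). The terms with $m\le n/2$ are handled by dominated convergence, since $\sum\phi_m=2\sigma-1$. By Proposition 5 and Lemmas 6 and 8, $\phi_m=O(m^{-2}a_m^{-1})$. So the terms with $m>n/2$ total $O(H_{p+1}n^{-2}a_n^{-1})$, which is negligible. This proves (2).

Fourier inversion and an integration by parts give
$$tf(t)=\frac1{2\pi\mathrm i}\int_{\mathrm i\mathbb R}e^{-tw}\,e^{w^{1/\theta}}\,d(w^{1/\theta}).$$
Taking $t=uZ$ and averaging, we get
$$u\,\Phi_\alpha(u)=\frac\gamma2\cdot\frac1{2\pi\mathrm i}\int_{\mathrm i\mathbb R}\mathcal E(uw)\,e^{w^{1/\theta}}\,d(w^{1/\theta}).$$
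The moduli of the terms of $\mathcal E(uw)$ sum to $O(e^{Cu|w|})$, so we may integrate term by term. By Hankel's formula, $w^{s-\alpha+1}$ contributes $1/\Gamma(1-\theta s)$. This gives (3). For $\alpha=3$ we have $(1-z)/P(z)=(1+2z)^{-1/2}$, so $\mathcal E(v)=e^{-2v}$ and $\Phi_3(u)=f(2u)$. ∎

*Proof of (1).* At $x=1$ we have $T^2=2\int_0^t(t-z)g(z)\,dz$. On the contour of (15),
$$|T|\ge c|t|\chi^{1/2},\qquad|\partial_t^mT^2|\le C|t|^{2-m}\chi\quad(m=1,2).$$
Positivity of the coefficients of $A'''$ and concavity of $g$ give $|\partial_t^3T^2|\le2g'(1-e^{-1/p})\le Cp\,g(1/p)$. Hence
$$|\partial_y^3T|\le C|t|^{-2}\chi^{1/2}+Cp\,g(1/p)\,|t|^{-1}\chi^{-1/2}\le Cp^2\sqrt{q_p}\,|w|^{-1-\gamma/4}.$$
Also $pT/\sqrt{q_p}\to w^{\alpha/2}$ locally uniformly on $\Re w>0$. Cauchy's formula and dominated convergence give $[y^p]\partial_y^3T\sim p\sqrt{q_p}/\Gamma(-\frac\alpha2)$. By (8), this is the estimate of $F_p(1)$.

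Summing (6) over $n$ gives $2F_p'(1)-F_p(1)\sim\sigma U_p(1)$. The other two estimates now follow from Lemma 9 and (17). ∎

*Proof of the converses.* Assume (b). By (8) and Karamata's theorem, $\partial_y^2T(1,1-t)$ varies regularly at $t=0$ with index $\frac\alpha2-2$. Since $T=t\sqrt q=o(t)$, two integrations show that $T$ has index $\frac\alpha2$. As $\partial_t^2T^2=2g$, the monotone density theorem shows that $g$ has index $\gamma$. This is (a).

Assume (c). Then $F_0'(1)<\infty$, and $F_0''$ varies regularly in $1-x$ with index $\theta-1$. Since $\phi=xb_0/(1-F_0)$ is finite at $1$, the same holds for $\phi''=A''(Y)Y'$. So $Y'$ has index $\theta-1$ and $1-Y$ has index $\theta$. By (7), $g(1-Y)\sim\sigma/Y'$. Thus $g$ has index $(1-\theta)/\theta=\gamma$. ∎

## 4 The condensed case

In this section we prove (4) for $p\le Ma_n$. Put
$$\bar b_r=\sup_{l\ge\lfloor r\rfloor}b_l\sim b_r,\qquad\ell(r)=1-\kappa+2\sum_{l>r}l^2b_l,\qquad\varepsilon(r)=\sum_{l\ge1}l^2b_l\min\Big(\frac lr,\frac rl\Big).$$
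In the condensed case $\ell$ varies slowly and $\varepsilon=o(\ell)$. This follows from dominated convergence if $\kappa<1$. If $\tilde\alpha=2$, it follows from Karamata's theorem, which also gives $\varepsilon(r)\sim2r^3b_r$.

Both $g(1/r)$ and $\omega_r$ equal $\ell(r)+O(\varepsilon(r))$. So (12), (13) and the Tauberian theorem give
$$q_p\sim\omega_p\sim\ell(p),\qquad H_p\sim\ell(p)^{-1/2},\qquad q(1-\tfrac1n,1)\sim\ell(a_n)\sim\frac{\sigma a_n}n.\tag{19}$$
In particular $a_n$ has index $1$. By Lemma 6, $\mathbb E\,e^{wD_n/a_n}\to e^w$ for every $w>0$. Taking $w=1,2$ shows that $D_n/a_n\to1$ in probability.

**Lemma 10 (One large summand).** *Uniformly in $0\le i\le a_n/2$, we have $\mathbb P(D_n=i)=O(na_nb_{a_n})$. If $0\le i=o(a_n)$, then $\mathbb P(D_n=i)\sim\frac2\sigma na_nb_{a_n}$.*

*Proof.* Fix a small $\delta>0$, and call a summand large if it exceeds $\delta a_n$. Put $\varepsilon_n=n\varepsilon(a_n)/a_n$, which tends to $0$. A large summand exists with probability $O(\varepsilon_n)$.

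To compute the expected number of large summands on $\{D_n=i\}$, fix one summand and condition on the others. The fixed summand must take a prescribed value. The summands with law $b_l/B(1)$ then contribute $O(nb_{a_n})$, and the size-biased ones contribute $O(na_nb_{a_n})$.

If $i=o(a_n)$, the prescribed value is $a_n(1+o(1))$ in probability. By bounded convergence, the expectation is then equivalent to
$$2n(1-\sigma)\,\frac{a_nb_{a_n}}{B'(1)}=\frac2\sigma na_nb_{a_n}.$$
This equivalent is unchanged if we require that no other summand is large.

It remains to bound the probability that $D_n=i$ and no summand is large. We may condition on a value of $N$ with $|N-\mathbb EN|\le n^{2/3}$, since the other values have total probability $O(e^{-cn^{1/3}})$. Replace large summands by $0$. The resulting sum has variance $O(\varepsilon_na_n^2)$, and its mean varies by $O(n^{2/3})$ with $N$. Since $D_n/a_n\to1$, that mean is $n-a_n+o(a_n)$.

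Split the summands into two groups, each containing at least $cn$ size-biased ones. On our event, one group exceeds its truncated mean by $a_n/6$. Bennett's inequality bounds the probability of an upward deviation $t$ by $(ev/(tm))^{t/m}$, for independent variables in $[0,m]$ with total variance $v$. Here it gives $O(\varepsilon_n^{1/(6\delta)})$. If $\tilde\alpha>2$, then $\varepsilon_n=O(n^{-c})$, and this is $o(na_nb_{a_n})$ for small $\delta$.

If $\tilde\alpha=2$, we also use that the other group must have a prescribed sum. The size-biased law is aperiodic and attracted to a stable law of index $1$, with norming $t_n$ given by $nt_n^2b_{t_n}\sim1$. By Gnedenko's local limit theorem [4, Theorem 8.4.1], each value of that sum has probability $O(1/t_n)$. Since $\varepsilon_n\asymp na_n^2b_{a_n}$, Potter's bounds give $1/t_n\le C\varepsilon_n^{-2}/a_n$. For $\delta<1/18$, the product of the two bounds is $o(\varepsilon_n/a_n)=o(na_nb_{a_n})$. ∎

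**Lemma 11 (The step law).** *For all $n\ge1$ and $j\ge0$, we have $K_{n,j}\le Ca_n\bar b_{a_n}\omega_j$. Uniformly in $j\le Ma_n$,*
$$K_{n,j}\sim\frac{4a_n}\sigma\,b_{a_n+j}\,\omega_j.$$

*Proof.* By Lemma 6,
$$K_{n+1,j}=\frac4n\sum_{i\ge0}i(i+1)\,b_{i+j+1}\,\mathbb P(D_n=i).$$
Let $j\le Ma_n$. By uniform integrability, the terms with $i>a_n/2$ contribute $(4+o(1))a_n^2b_{a_n+j}/n$.

Choose $\delta_n\to0$ with $\ell(\delta_na_n)\sim\ell(a_n)$. For $m\in\{\delta_na_n,\,a_n/2\}$, the quantity $1-\kappa+2\sum_{i>m}i(i+1)b_{i+j+1}$ lies between $\omega_{j+\lceil a_n\rceil}$ and $\ell(\delta_na_n)$. It is therefore equivalent to $\ell(a_n)$. Now (11), (19) and Lemma 10 give
$$K_{n+1,j}=\frac{4a_n}\sigma\Big(\ell(a_n)\,b_{a_n+j}+(\omega_j-\ell(a_n))\,b_{a_n}+o(\omega_jb_{a_n})\Big).$$
If $j=o(a_n)$, then $b_{a_n+j}\sim b_{a_n}$. If $j\asymp a_n$, then $\omega_j\sim\ell(a_n)$. The equivalent follows in both cases.

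For $j>a_n$ we have $K_{n,j}\le C\bar b_ja_n^2/n\le Ca_n\ell(a_n)\bar b_j$. This gives the upper bound, since $\bar b_j/\omega_j$ varies regularly with negative index. ∎

**Proposition 12 (Asymptotics of $U$).** *For all $n\ge1$ and $p\ge0$, we have $U_{n,p}\le Ca_n\bar b_{a_n}H_p$. Uniformly in $p\le Ma_n$,*
$$U_{n,p}\sim\frac{2a_n}\sigma\,b_{a_n+p}\,H_p.$$

*Proof.* Call a step long if its first coordinate exceeds $n/3$. By (11),
$$\nu(m,j)=H_p^{-1}\,\omega_{p-j}\,[x^my^j]U^3\qquad(m\ge0,\ 0\le j\le p)$$
is a probability measure. By marking, the paths with a long step weigh at most
$$\frac{H_p}2\sum_{m<2n/3}\ \sum_{j\le p}\nu(m,j)\,\frac{K_{n-m,p-j}}{\omega_{p-j}}.\tag{20}$$
They weigh at least the part of this sum with $m\le n/3$, where the long step is unique. By Lemma 11, the ratio in (20) is $O(a_n\bar b_{a_n})$.

*Paths without a long step.* Cut such a path when its first coordinate first reaches $n/3$. These paths weigh at most
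$$\pi_n\max\{U_{m,j}:n/3\le m\le2n/3,\ j\le p\},$$
where $\pi_n$ is the probability that the first coordinate ever visits $[n/3,2n/3]$. Let $\mathcal U$ be the renewal measure of that coordinate. By the Markov property, $\pi_n\,\mathcal U[0,n/3]\le\mathcal U[n/3,n]$. By (19), $\mathcal U[0,n]\sim1/\ell(a_n)$ varies slowly. So $\pi_n\to0$.

Since $H_p$ increases, induction on $n$ now proves the upper bound. It follows that paths without a long step weigh $o(a_nb_{a_n}H_p)$.

*Concentration of $\nu$.* By (20) and Lemma 11, it remains to show that $X=\min(1,m/n+j/a_n)$ tends to $0$ under $\nu$, uniformly in $p\le Ma_n$. Run the walk until just before it is killed or leaves $\mathbb N\times[0,p]$. Let $\tau$ be the number of steps made and $(m,j)$ the position. Since $U^3=\sum(2k+1)c_kK^k$, the measure $\nu$ is the law of this position biased by $(2\tau+1)c_\tau$.

The bias has mean $H_p$. Its second moment is at most $C\,\mathbb E[\tau+1]\le C/\omega_p\le CH_p^2$. By the Cauchy–Schwarz inequality, it suffices to show that $\mathbb EX\to0$ without the bias.

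A step coming from the monomial $Y^iy^j$ of $R$ has a first coordinate with generating function $xY(x)^i$. Use $\min(1,m/n)\le2(1-(1-\frac1n)^m)$. The mean of $X$ for this single step is then at most $2\min(1,l/a_n)$, where $l=i+j+1$. By subadditivity,
$$\mathbb EX\le\frac C{\omega_p}\sum_lb_l\,l\,\min(l,p+1)\min\Big(1,\frac l{a_n}\Big)\le C\,\frac{\varepsilon(a_n)}{\ell(a_n)}\to0.\qquad∎$$

Insert Proposition 12 into (6). The terms with $m\le n/2$ are handled by dominated convergence. The others are negligible, since $\phi_m=O(a_m\bar b_{a_m}/m)$ by Lemma 10 and $\sum_nU_{n,p+1}\le H_{p+1}$. As $h_p$ varies slowly, this proves (4) for $p\le Ma_n$.

## 5 Proof of Theorem 3 and end of the proof of Theorem 2

In Sections 5.1 and 5.2 we write $u=p/a_n$, and asymptotic statements refer to $u\to\infty$.

### 5.1 The contribution of one large step

Assume that $b_l$ varies regularly. In all three cases, (12), (14) and (19) give
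$$q(1-\tfrac1n,1)\sim\frac{2\sigma a_n}{\alpha\theta n}\qquad(n\to\infty).\tag{21}$$
Let $e_n=[x^n]\,x(1-Y)^{-2}$. By Lemma 6 and the limit theorems for $D_n$, we have $e_n\sim ca_n^2/n$ and $[x^n]\,x(1-Y)^{-3}=O(a_ne_n)$. Also $e_n\asymp a_ng(1/a_n)$, which increases by concavity of $g$. So $e_m\le Ce_n$ for $m\le n$.

It follows by bounded convergence that convolving $(e_n)$ with a nonnegative sequence whose partial sums vary regularly gives a regularly varying sequence. Its order is $e_n$ times the $n$-th partial sum. In particular,
$$\Lambda_n:=[x^n]\frac{xU(x,1)^3}{(1-Y)^2}\asymp\sqrt{na_n}.$$
Applying $2x\partial_x-1$ to $x/T(x,1)$ and using (9), we get
$$(2n-1)\lambda_n=[x^n]\frac{x(1+\phi)U(x,1)^3}{(1-Y)^2}=\Lambda_n+\sum_m\phi_m\Lambda_{n-m}.\tag{22}$$
So $\lambda_n$ varies regularly. Its equivalent in Theorem 3 follows from (21) and Karamata's theorem.

We also need a bound on $\partial_yK$. The identity $(1-Y)\partial_yR(Y,1)=R(1,Y)-R(Y,1)$ and the inequality $R(1,Y)\le1$ give
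$$\frac{\partial_yK(x,1)}{q(x,1)}\le\frac1{1-Y(x)}\le2a_n\qquad\text{at }x=1-\frac1{2n}.\tag{23}$$
At this point $x^n\ge\frac12$.

Fix $\delta\in(0,\frac13]$. Call a step high if its second coordinate exceeds $\delta p$. Write $U_{n,p}=U^>_{n,p}+U^\le_{n,p}$, according to whether the path has a high step or not.

**Lemma 13 (High steps).** *For $n,p\ge1$,*
$$U^>_{n,p}\le C\Lambda_n\bar b_p,\qquad U^\le_{n,p}\le\frac{12}u\max\{U_{m,j}:m\le n,\ p/3\le j\le2p/3\}.$$
*Moreover $U^>_{n,p}\sim2\Lambda_nb_p$ as $u\to\infty$.*

*Proof.* Give $(i,j)$ the law $\Lambda_n^{-1}(i+1)[x^ny^j]\,xY^iU^3$. By marking,
$$2\Lambda_n\,\mathbb E[b_{p+1+i-j};\,j\le\delta p]\le U^>_{n,p}\le2\Lambda_n\,\mathbb E[b_{p+1+i-j};\,j<(1-\delta)p].$$
The bound on $[x^n]\,x(1-Y)^{-3}$ gives $\mathbb E\,i=O(a_n)$. By (23),
$$\mathbb E\,j\le C\Lambda_n^{-1}e_n\,\partial_y(U^3)(1-\tfrac1{2n},1)=O(a_n).$$
Both claims on $U^>$ follow.

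For $U^\le$, cut the path when its second coordinate first reaches $p/3$. We must bound the probability that the walk visits $[0,n]\times[p/3,\infty)$. Kill it additionally with probability $1-x^m$ at each step $(m,j)$, with $x$ as in (23). This at most halves that probability. The expected final second coordinate is then $\partial_yK(x,1)/q(x,1)\le2a_n$. Markov's inequality gives the bound $12/u$. ∎

Put $\beta_n=n^{-1/2}a_n^{-3/2}$. In the condensed and stable cases let $W(n,p)=\sqrt{na_n}\,\bar b_p$. In the Gaussian case, fix any $s\ge3$ and let $W(n,p)=\sqrt{na_n}\,\bar b_p+\beta_nu^{-s}$. In every case $W(m,j)\le CW(n,p)$ for $1\le m\le n$ and $j\ge p/3$.

For $1\le p\le Ma_n$ we have $U_{n,p}\le C_MW(n,p)$. In the condensed case this follows from Proposition 12 and (19). Otherwise (18) gives $U_{n,p}\le C_M\beta_n$. In the stable case $\beta_n\asymp\sqrt{na_n}\,\bar b_{a_n}$, because $g(1/r)\asymp r^3b_r$.

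Choose $M$ large and use Lemma 13 to induct on $p$. This gives $U_{n,p}\le CW(n,p)$ for all $n,p\ge1$, and hence
$$U^\le_{n,p}\le CW(n,p)/u.\tag{24}$$
In the condensed and stable cases we conclude that $U_{n,p}\sim2\Lambda_nb_p$. Since $p/a_{n'}\ge u$ for $n'\le n$, this applies uniformly to all terms of (6). Together with (22), it proves Theorem 3(i).

### 5.2 The Gaussian term

Consider the Gaussian case, and put
$$G(n,p)=\frac{H_p\,e^{-u^2}}{2\sqrt\pi\,na_n},\qquad\eta=na_n^2\bar b_{a_n}.$$
As $n\to\infty$, $\eta\asymp a_n^4b_{a_n}/V(a_n)$ tends to $0$, and $\eta\ge n^{-C}$. By Potter's bounds,
$$\Lambda_nb_p\ge c\beta_n\eta\,u^{-\tilde\alpha-2},\qquad\frac{H_p}{na_n}\le C\beta_nu.\tag{25}$$
In particular $G(n,p)=o(\Lambda_nb_p)$ when $u^2\ge2\log(1/\eta)$.

**Lemma 14 (No high step).** *For $\delta$ small enough, $U^\le_{n,p}=(1+o(1))\,G(n,p)+o(\Lambda_nb_p)$.*

*Proof.* Fix $\epsilon>0$ such that $\epsilon(\tilde\alpha+3)<1$ and $\eta^{-\epsilon}\le n^{1/8}$ for large $n$. If $u>\eta^{-\epsilon}$, the claim follows from (24) with $s=\tilde\alpha+2+1/\epsilon$. So assume $u\le\eta^{-\epsilon}$. Then $n\to\infty$ and $p=o(n^{3/4})$.

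Let $\zeta(r)=\mathbb E[\min(\xi/r,1)^2]/g(1/r)$. If $\tilde\alpha=3$, then $\zeta(r)\asymp r^4b_r/V(r)$, which varies slowly. If $\tilde\alpha>3$, then $\zeta(r)=O(r^{-c})$. In both cases there is $c_*\in(0,1)$ such that, for large $n$,
$$\zeta(a_n)+\zeta(p)+n^{-1/4}\le\eta^{c_*}.$$
We take $\delta=c_*/24$ and prove tilted versions of Lemmas 8 and 9.

*Step 1: tilting $D_n$.* For $|1-z|\le1$,
$$|g(z)-z\,\mathbb E[\xi;\xi\le a_n]|\le|z|^2\,\mathbb E[\xi^2;\xi\le a_n]+2\,\mathbb P(\xi>a_n).$$
Let $L=\eta^{-c_*/5}$. For $|z|\le L/a_n$, this gives $g(z)/g(1/a_n)=a_nz+O(L^2\eta^{c_*})$. By (13) and (14), $\hat x'(1-z)=g(z)(1+O(|z|))/\sigma$. Integrate, and use that $1-\hat x(1-1/a_n)=1/n$ exactly. For $n-n^{3/4}\le n'\le n$ we get
$$-n'\log\hat x(e^{-w/a_n})=w^2+O(L^4\eta^{c_*})=w^2+o(1)\qquad(|w|\le L,\ \Re w\ge0).\tag{26}$$

Let $w=w_0+\mathrm i\tau$ with $0\le w_0=o(L)$. For $L/2\le|\tau|\le ca_n$, the argument of $1-e^{-w/a_n}$ is close to $\pm\pi/2$. So (14) gives $|\hat x(e^{-w/a_n})|^{-n'}\le e^{-c|\tau|}$. Lemma 6 and Fourier inversion on the line $\Re w=w_0$ yield, uniformly in $i$ and $n'$,
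$$a_n\,e^{w_0i/a_n-w_0^2}\,\mathbb P(D_{n'}=i)=f(i/a_n-2w_0)+o(1).\tag{27}$$

*Step 2: tilting the steps.* Define $r^\le_{k,i,p}$ like $r_{k,i,p}$, keeping only the monomials of $R$ with $j\le\delta p$. We claim that, uniformly in $0\le v\le3\log(1/\eta)$,
$$\sum_{k,i}r^\le_{k,i,p}\,e^{-vi/p}\sim e^{-2v}\,U_p(1).\tag{28}$$
Let $(I,J)$ have generating function $R$. Then $\xi=I+J$ has generating function $2A''$, and a direct summation gives $\mathbb E[2J-I\mid\xi]=0$. Put
$$\Theta=e^{v(2J-I)/p}\,\mathbf 1_{J\le\delta p},\qquad\tilde K(y)=\mathbb E[\Theta y^J],\qquad\Xi=(1+v)^2e^{2\delta v}.$$
The claim says that $[y^p](1-\tilde K)^{-1/2}\sim U_p(1)$. Our choice of $\delta$ ensures $\Xi\sqrt{\zeta(p)}\to0$.

A Taylor expansion on $\{\xi\le\delta p\}$, together with the centering of $2J-I$, gives
$$|\Theta-1|\le C\Xi\min(\xi/p,1),\qquad|\mathbb E\Theta-1|\le C\Xi\,\zeta(p)\,g(1/p).$$
On the contour of (15), $|y^J-1|\le2|w|\min(\xi/p,1)$ and $|\partial_wy^J|\le\min(\xi/p,1)$. Hence
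$$\begin{aligned}|\tilde K(y)-K(1,y)|&\le C\Xi\,g(1/p)\min(1,\zeta(p)|w|)=o\big(g(1/p)|w|^{1/2}\big),\\|\partial_w(\tilde K(y)-K(1,y))|&\le C\Xi\,\zeta(p)\,g(1/p)=o(g(1/p)).\end{aligned}\tag{29}$$
On the other hand, $|q(1,y)|\ge c\,g(1/p)|w|^{3/4}$. In particular $\tilde K(e^{-1/p})<1$, so (15) applies to $1-\tilde K$. Moreover,
$$\partial_w(1-\tilde K)^{-1/2}=(1+o(1))\,\partial_wU(1,y)+o\big(q_p^{-1/2}|w|^{-9/8}\big).$$
With (16) for $v=0$, this proves (28).

*Step 3: conclusion.* Take $v=\min(u^2,2\log(1/\eta))$ and $w_0=v/u$. Then $w_0/a_n=v/p$ and $w_0^2\le v$. By (10) and (27),
$$U^\le_{n,p}=\frac{e^{w_0^2}}{na_n}\sum_{k,i}r^\le_{k,i,p}\,e^{-vi/p}\;i\,\big(f(i/a_n-2w_0)+o(1)\big)+O(e^{-cn^{3/4}}).$$
Consider the probability measure proportional to $r^\le_{k,i,p}e^{-vi/p}$. Applying (28) at $v$ and $v\pm\sqrt v$ gives $\mathbb E\cosh(\sqrt v\,(i/p-2))\to1$. So $\sqrt v\,(i/p-2)\to0$ in $L^2$.

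If $v=u^2$, this says that $i/a_n-2w_0\to0$. Since $H_p\sim2pU_p(1)$, we get $U^\le_{n,p}\sim G(n,p)$. Otherwise $U^\le_{n,p}=O(\eta^2H_p/(na_n))$, which is $o(\Lambda_nb_p)$ by (25) and the choice of $\epsilon$. ∎

*Proof of Theorem 3(ii).* By Lemmas 13 and 14, $U_{n',p}\sim2\Lambda_{n'}b_p+G(n',p)$ uniformly in $1\le n'\le n$. In (6), the first terms produce $\lambda_nb_p$ by (22).

For the second terms, put $t=a_n/a_{n'}\ge1$. Then $n/n'\le Ct^2$, so
$$G(n',p+1)\le Ct^3e^{1-t^2}G(n,p)\le CG(n,p).$$
If $u^2\ge2\log(1/\eta)$, these terms are therefore negligible. Otherwise $u^2=O(\log n)$. Since $1\le a_n/a_{n-m}\le n/(n-m)$, we have $G(n-m,p+1)\sim G(n,p)$ for fixed $m$. By dominated convergence, the total is equivalent to $2\sigma G(n,p)$, as required. ∎

*Proof of Theorem 3(iii).* Now $\hat x$ is analytic at $1$, $\xi$ has an exponential moment, and $u=o(n^{1/6})$. We run the three steps without truncation. In (10), the terms with $k>Cp$ total $O(e^{-p})$ for large $C$. This is negligible because $u^2=o(p)$.

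In Step 1, choose $L$ with $u=o(L)$ and $L=o(n^{1/6})$. For $n-Cp\le n'\le n$, the error in (26) is $O(L^3/\sqrt n+L^2p/n)=o(1)$. So (27) holds for $i\equiv n'\pmod d$, with a factor $d$ on the right.

In Step 2, for $v\le2u^2$, the bounds (29) become $O((v^2+v|w|)/p^2)=o(|w|/p)$ and $O(v/p^2)=o(1/p)$. Since $|q(1,y)|\ge c|w|/p$, (28) holds. Step 3 with $v=u^2$ then gives $U_{n,p}\sim d\,G(n,p)$ for $d\mid n+p$.

In (6), the terms with $m\le n/2$ are treated as in (ii). For the others, choose $x$ with $Y(x)=e^{-u/a_n}$. By (26) and (28),
$$\sum_{n'\le n}U_{n',p+1}\le x^{-n}\sum_{k,i}r_{k,i,p+1}Y(x)^i=O\big(e^{-u^2}U_p(1)\big).$$
Since $\phi_m=O(n^{-2}a_n^{-1})$ for $m>n/2$, these terms are negligible. ∎

### 5.3 End of the proof of Theorem 2

Section 4 proved (4) when $p/a_n$ is bounded. By (19), $\frac{a_n}{\sigma n}h_{a_n}\sim\sqrt{a_n/(\sigma n)}\sim\lambda_n$. So Theorem 3(i) gives (4) when $p/a_n\to\infty$. Hence (4) is uniform in $p$.

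Let $n_p=\sigma p/\ell(p)$, so that $a_{n_p}\sim p$. For $n\sim\tau n_p$ with $\tau>0$, (4) and (19) give
$$F_{n,p}\sim\sigma^{-1}\sqrt{\ell(p)}\;b_p\,(1+\tau)^{-\tilde\alpha-1}.$$
For all $n$, with $\tau=n/n_p$, Potter's bounds give
$$F_{n,p}\le C\sqrt{\ell(p)}\;b_p\,\max(\tau,\tau^{-1})^{1/2}(1+\tau)^{-\tilde\alpha-1}.$$
Bounded values of $n$ are covered here by Theorem 3(i). We sum $F_{n,p}$ and $nF_{n,p}$ over $n$ by dominated convergence. The resulting integrals in $\tau$ equal $1/\tilde\alpha$ and $1/(\tilde\alpha(\tilde\alpha-1))$. With (19), this proves (5). ∎
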